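\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\noindent\textbf{Proof:}\quad}
{\hfill$\square$\par\medskip}

\begin{document}

\title{Computable Categoricity of Abelian $p$-Groups\\ through the Socle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Calvert, Cenzer, Harizanov, and
Morozov that computable categoricity and relative computable categoricity
coincide for Abelian $p$-groups. The proof consists of the choice of a
basis for the socle and one finite injury construction. It yields explicit
existential Scott families. The Goncharov--Smith classification, which the
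original proof assumes, is obtained as a corollary.
\end{abstract}

\section{Introduction and Preliminaries}

A basic question of computable model theory is how hard it is to find an
isomorphism between two copies of a structure. We study this question for
Abelian $p$-groups, where $p$ is a fixed prime. Every structure below has a
subset of $\omega$ as its universe, and it is called \emph{computable} when
its atomic diagram is decidable. A computable structure $G$ is
\emph{computably categorical} if it is computably isomorphic to each of its
computable copies. It is \emph{relatively computably categorical} if the
atomic diagram of any copy $B$, computable or not, computes an isomorphism
between $G$ and $B$.

The second notion has a syntactic form. A \emph{formally c.e.\ Scott family}
for $G$ is a computably enumerable set of finitary existential formulas, over
one finite set of parameters, such that every tuple from $G$ satisfies one of
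the formulas, and any two tuples satisfying the same formula are automorphic.
Such a family gives relative computable categoricity by a back-and-forth
argument. Ash, Knight, Manasse, and Slaman \cite{AKMS}, and Chisholm
\cite{C} proved the converse, which we will not need.

Goncharov \cite{G77} found a computably categorical structure that is not
relatively computably categorical. Calvert, Cenzer, Harizanov, and Morozov
\cite{CCHM} showed that no Abelian $p$-group behaves in this way.

\begin{theorem}[Calvert, Cenzer, Harizanov, Morozov]\label{thm:main}
Every computably categorical Abelian $p$-group is relatively computably
categorical and has a formally c.e.\ Scott family.
\end{theorem}

Their proof starts from the classification of the computably categorical
Abelian $p$-groups by Goncharov \cite{G80} and Smith \cite{Smi}. It then
treats the two forms in the classification separately, using a lemma on
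definable direct summands, the summand theorems of Baer and Kulikov, and an
induction on the length of tuples. Later, Adams and Cenzer \cite{AC} gave a
quick sufficient condition: a locally finite structure is relatively
computably categorical if it becomes ultrahomogeneous when finitely many
elements are named. Cenzer, Adams, and Ng \cite{CAN} determined the Abelian
$p$-groups with this property. The condition does not give
Theorem~\ref{thm:main}, since it fails for the computably categorical group
$\Z(p^\infty)\oplus\bigoplus_\omega\Z(p)$. Melnikov and Ng \cite{MN} described
computable categoricity in the larger class of torsion Abelian groups.

Our proof works with a chain of vector spaces, the socles of the subgroups
$p^nG$. We isolate a condition on this chain, which we call \emph{tameness}.
If it holds, then every copy of $G$ can enumerate a basis adapted to the
chain, and an isomorphism is found by matching two such bases. If it fails,
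then a single construction gives a computable copy that is not computably
isomorphic to $G$. Neither argument divides into cases by isomorphism type.
We do not assume the Goncharov--Smith classification, Ulm's theorem, or any
other structure theorem for infinite groups. Beyond linear algebra, we quote
one algebraic fact: \emph{in a finite Abelian $p$-group, an element of maximal
order generates a direct summand} (see \cite[\S15]{F}).

The techniques have well-known sources. Lemmas~\ref{lem:socle} and
\ref{lem:frame} are classical, and follow the usual proof of Kulikov's
criterion for direct sums of cyclic groups \cite[\S17]{F}. Building a copy
while revising its embedding into the given structure is a standard method,
used for example by Ash and Nerode \cite{AN}, and changing the height of an
element is the customary way to diagonalize in a $p$-group. In content,
Theorem~\ref{thm:neg} is the necessity half of the theorem of Goncharov and
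Smith. What we add is the use of one condition to drive both directions. In
particular, Lemma~\ref{lem:free} supplies witnesses for the diagonalization
in all non-tame groups at once.

Section 2 contains the algebra, and Section 3 contains the two effective
arguments. A reader who grants the Goncharov--Smith classification, as
\cite{CCHM} does, needs only Lemmas~\ref{lem:socle} and \ref{lem:frame} and
Theorem~\ref{thm:pos} to get relative computable categoricity, since the
groups in the classification are plainly tame. For computability theory we
follow \cite{So}.

\section{Abelian $p$-Groups and Their Socles}

From now on, \emph{group} means countable Abelian $p$-group. We write
$\Z(p^n)$ for the cyclic group of order $p^n$ and $\Z(p^\infty)$ for the
quasicyclic group. For a group $G$ and $n\in\omega$, let
\[
P_n=P_n(G)=\{x\in p^nG : px=0\}.
\]
Then $P_0\supseteq P_1\supseteq\cdots$ are vector spaces over the field with
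$p$ elements, and $P_0$ is the \emph{socle} of $G$.

\begin{defn}
The group $G$ is \emph{tame} if the following hold:
\begin{enumerate}
\item[\textup{(T1)}] There is $N$ such that $P_n=P_N$ for all $n\geq N$;
\item[\textup{(T2)}] For each $n$, either $P_n/P_{n+1}$ or $P_{n+1}$ is
finite.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:socle}
If $H$ is a subgroup of $G$ and $P_n(G)\subseteq p^nH$ for all $n$, then
$H=G$.
\end{lemma}

\begin{proof}
We use induction on the order of $g\in G$. If $g$ has order $p^{n+1}$, then
$p^ng\in P_n(G)$, so $p^ng=p^nh$ for some $h\in H$. Now $g-h$ has smaller
order than $g$. Hence $g-h\in H$, and $g\in H$.
\end{proof}

Suppose that (T1) holds with the number $N$, and let $D=p^NG$. Then
\[
P_n(D)=P_{N+n}=P_{N+n+1}\subseteq p^n(pD)
\]
for all $n$, so $pD=D$ by Lemma~\ref{lem:socle}. Thus the choices in the next
definition can always be made, and the infinite chains can be chosen one term
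at a time.

\begin{defn}
Let $G$ satisfy \textup{(T1)} with the number $N$. A \emph{frame} for $G$
consists of:
\begin{enumerate}
\item A basis $X_n\subseteq P_n$ of $P_n$ modulo $P_{n+1}$ for each $n<N$,
and a basis $X_N$ of $P_N$;
\item For each $x$ in $X=X_0\cup\dots\cup X_N$, a \emph{chain}
$x=x_0,x_1,\dots$ with $px_{i+1}=x_i$. If $x\in X_n$ with $n<N$, the chain
ends at $x_n$. If $x\in X_N$, the chain is infinite and lies in $p^NG$.
\end{enumerate}
\end{defn}

The chain of $x\in X_n$ generates a subgroup $C_x$, which is a copy of
$\Z(p^{n+1})$ if $n<N$, and of $\Z(p^\infty)$ if $n=N$.

\begin{lemma}\label{lem:frame}
For every frame, $G=\bigoplus_{x\in X}C_x$. Hence, given frames for $G$ and
$G'$ with the same $N$, any bijections $x\mapsto x'$ from $X_n$ onto $X_n'$,
for $n\leq N$, determine an isomorphism $G\to G'$ with $x_i\mapsto x_i'$.
\end{lemma}

\begin{proof}
The set $X$ is a basis of $P_0$. If the sum map $\bigoplus_x C_x\to G$ had a
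nonzero kernel, the kernel would contain an element of order $p$, which would
be a nontrivial linear relation on $X$. So the map is injective. Let $H$ be
its image. The space $P_n$ is spanned by the sets $X_j$ with
$j\geq\min(n,N)$, and each $x$ in these sets equals $p^nx_n\in p^nH$. By
Lemma~\ref{lem:socle}, $H=G$.
\end{proof}

We turn to the groups that are not tame.

\begin{defn}
Let $F$ be a subgroup of a group $A$, and let $u\in A$ have order $p^{n+1}$.
\begin{enumerate}
\item $u$ is \emph{free over $F$ in $A$} if $p^nu\notin F+p^{n+1}A$.
\item $u$ is \emph{small in $A$} if $P_{n+1}(A)$ is infinite.
\end{enumerate}
\end{defn}

No element of $pA$ is free in $A$. Also, if $A$ is the union of an increasing
sequence of subgroups containing $F$ and $u$, then $u$ is free over $F$ in
$A$ exactly when it is free over $F$ in all of them.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item If $A$ is finite and $u$ is free over $F$ in $A$, then
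$A=\la u\ra\oplus K$ for some subgroup $K\supseteq F$.
\item If $G$ is not tame, then for every finite subgroup $F$, some small
element of $G$ is free over $F$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ have order $p^{n+1}$. Its image in $A/(F+p^{n+1}A)$ has the same
order, which is maximal in this quotient, so the image generates a direct
summand. Let $K$ be the preimage of a complement.

(2) Suppose that no small element is free over $F$, and put
$F_n=F\cap p^nG$. Consider any $n$ with $P_{n+1}$ infinite. Each nonzero
element of $P_n$ is $p^nu$ for a small $u$ of order $p^{n+1}$. So
$P_n\subseteq F+p^{n+1}G$, and therefore $P_n\subseteq F_n+p^{n+1}G$.
Comparing the images of $P_n$ and $F_n$ in $G/p^{n+1}G$, we get
\[
|P_n/P_{n+1}|\leq|F_n/F_{n+1}|.
\]
This proves (T2). If all $P_n$ are infinite, it also proves (T1), because the
finite groups $F_n$ are eventually constant. If some $P_n$ is finite, (T1) is
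automatic. Thus $G$ is tame.
\end{proof}

\section{Categoricity of Abelian $p$-Groups}

The role of (T2) is to make the choice of a frame effective.

\begin{theorem}\label{thm:pos}
Every tame computable group $G$ is relatively computably categorical.
\end{theorem}

\begin{proof}
Fix $N$ as in (T1), and let $B\cong G$. The sets $P_n=P_n(B)$ and $p^NB$ are
c.e.\ in $B$. We enumerate a frame for $B$, using $B$ as an oracle and a
finite amount of data.

Let $n<N$. If $P_n/P_{n+1}$ is finite, include a basis $X_n$ in the data.
Otherwise $P_{n+1}$ is finite, and we include $P_{n+1}$ in the data. We then
run through $P_n$, and put an element into $X_n$ whenever it lies outside the
finite space spanned by $P_{n+1}$ and the elements already in $X_n$. The
basis $X_N$ is enumerated in the same way, with $\{0\}$ in place of
$P_{n+1}$. The chains are found by search. For $x\in X_n$ with $n<N$, find
$x_n$ with $p^nx_n=x$. For $x\in X_N$, find $x_1,x_2,\dots$ successively in
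$p^NB$.

The same procedure enumerates a frame for $G$ without an oracle. For each
$n\leq N$, the two bases $X_n$ have the same cardinality, and we match them in
order of enumeration. Lemma~\ref{lem:frame} gives an isomorphism $G\to B$. To
compute it at $g$ from the oracle $B$, search for an expression of $g$ as an
integer combination of chain elements, and form the corresponding combination
in $B$.
\end{proof}

The frame also gives a Scott family directly.

\begin{cor}\label{cor:scott}
Every tame computable group $G$ has a formally c.e.\ Scott family.
\end{cor}

\begin{proof}
Use the frame for $G$ just enumerated. The parameters are the finite set $Q$
of elements in its data. For finite $Y\subseteq X$, let $A(Y,k)$ be the finite
subgroup generated by the chain elements $x_i$ with $x\in Y$ and $i\leq k$.
Given a tuple $\vec a$, search for $Y$ and $k$ such that $A(Y,k)$ contains
$\vec a$ and $Q$. Let $\psi_{\vec a}(\vec z)$ say:
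\begin{center}
some embedding $h:A(Y,k+N)\to G$ fixes $Q$ pointwise and sends $\vec a$ to
$\vec z$.
\end{center}
This is a finitary existential formula, it is found effectively from
$\vec a$, and $\vec a$ satisfies it. It remains to show that any such $h$
agrees on $A(Y,k)$ with an automorphism of $G$.

For $n<N$, the set $h(Y\cap X_n)$ lies in $P_n$, since $h(x)=p^nh(x_n)$. It
is independent modulo $P_{n+1}$, since $h$ is injective and fixes either
$X_n$ or $P_{n+1}$ pointwise. For $x\in Y\cap X_N$ and $i\leq k$, we have
$h(x_i)=p^Nh(x_{i+N})\in p^NG$. In particular, $h(Y\cap X_N)$ is an
independent subset of $P_N$. Extending these sets to bases and prolonging the
chains, we obtain a second frame in which $h(x)_i=h(x_i)$ for every generator
$x_i$ of $A(Y,k)$. Extend the restriction of $h$ to $Y$ to bijections between
the corresponding bases, and apply Lemma~\ref{lem:frame}.
\end{proof}

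For the other direction, we build a copy $B$ of a non-tame group $G$. If a
candidate isomorphism sends $b\in B$ to a small free element of $G$, we defeat
it by making $b$ divisible by $p$. Freeness lets us move the image of $b$
while keeping a given finite subgroup in place, and smallness provides
somewhere to move it.

\begin{theorem}\label{thm:neg}
Every computably categorical group is tame.
\end{theorem}

\begin{proof}
Let $G$ be computable and not tame. Then $G$ is infinite, and we may take its
universe to be $\omega$. Let $G_s$ be the finite subgroup generated by the
numbers below $s$. Smallness in $G$ is decidable, because
$\{n:P_{n+1}(G)\text{ is infinite}\}$ is an initial segment of $\omega$. Let
$(\varphi_e)_{e\in\omega}$ be an effective list of the injective partial
computable functions, with the usual approximations $\varphi_{e,s}$.

We build finite groups $B_0\subseteq B_1\subseteq\cdots$, whose universes are
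initial segments of $\omega$, and embeddings $g_s:B_s\to G$ with
$G_s\subseteq g_s(B_s)$. The group $B_0$ is trivial. For $e\leq s$, let
\[
E_{e,s}=B_e+g_s^{-1}(G_e).
\]
These subgroups of $B_s$ increase with $e$. We say that $e\leq s$
\emph{requires attention} at stage $s$ if the following decidable conditions
hold:
\begin{enumerate}
\item[(i)] $\varphi_{e,s}$ is defined on $E_{e,s}$ and maps it onto a
subgroup $F$ of $G_s$;
\item[(ii)] Some $u\in G_s$ is small in $G$ and free over $F$ in $G_s$;
\item[(iii)] The least such $u$ is $\varphi_{e,s}(b)$ for an element
$b\in B_s$ that has the same order as $u$ and is free over $E_{e,s}$ in $B_s$.
\end{enumerate}

\emph{Stage $s$.} If no $e$ requires attention, let $h=g_s$ and $w=0$.
Otherwise the least such $e$ \emph{acts}, as follows. Let $p^{n+1}$ be the
order of $b$ and $u$. By Lemma~\ref{lem:free}(1), we can find a decomposition
$B_s=\la b\ra\oplus K$ with $E_{e,s}\subseteq K$. Since $P_{n+1}(G)$ is
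infinite, we can find $w\in G$ with $p^{n+2}w=0$ and
$p^{n+1}w\notin g_s(B_s)$. Then $\la pw\ra$ has order $p^{n+1}$ and meets
$g_s(B_s)$ trivially. So
\[
h(b)=pw,\qquad h=g_s\ \text{ on }K
\]
defines an embedding $h:B_s\to G$. In either case, add new numbers to $B_s$
so as to extend $h$ to an isomorphism $g_{s+1}$ from a group
$B_{s+1}\supseteq B_s$ onto $h(B_s)+\la w\ra+G_{s+1}$. Note that if $e$ acts,
then $g_{s+1}$ agrees with $g_s$ on $E_{e,s}$, and $b\in pB_{s+1}$.

\smallskip

\emph{Each $e$ acts finitely often.} By induction, choose $t\geq e$ such that
no $i<e$ acts at any stage $s\geq t$. For these $s$, the map $g_{s+1}$ agrees
with $g_s$ on $E_{e,s}$. Hence $E_{e,s}$ is a fixed group $E$, and the
restriction of $g_s$ to $E$ is fixed. If (i) fails at all these stages, then
$e$ does not act again. Otherwise $F=\varphi_e(E)$ is a finite subgroup of
$G$. By Lemma~\ref{lem:free}(2), there is a least small $u^*$ that is free
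over $F$ in $G$. Each of the finitely many small $u<u^*$ fails to be free
over $F$ in $G_s$ for all large $s$. So from some stage on, the element $u$ in
(iii) is $u^*$, and $b$ can only be $\varphi_e^{-1}(u^*)$. After one more
action of $e$, this $b$ is divisible by $p$ and is never free again, so $e$
stops acting.

\smallskip

It follows that $g=\lim_s g_s$ is defined on every $B_e$ and has every $G_e$
in its range. Thus $g$ is an isomorphism from the computable group
$B=\bigcup_sB_s$ onto $G$.

Suppose that some $\varphi_e$ is an isomorphism from $B$ onto $G$, and let
$E$, $F$, and $u^*$ be as above. Then $b=\varphi_e^{-1}(u^*)$ has the same
order as $u^*$ and is free over $E$ in $B$, hence in $B_s$ for all large $s$.
So $e$ requires attention, and acts, at all large stages. This contradiction
shows that $G$ is not computably categorical.
\end{proof}

Theorem~\ref{thm:main} now follows. A computably categorical group is tame by
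Theorem~\ref{thm:neg}, so it is relatively computably categorical by
Theorem~\ref{thm:pos}, and it has a formally c.e.\ Scott family by
Corollary~\ref{cor:scott}. We also recover the classification.

\begin{cor}[Goncharov, Smith]
A computable Abelian $p$-group is computably categorical exactly when it is a
direct sum of cyclic and quasicyclic groups, all but finitely many of which
are isomorphic to one another.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:pos} and \ref{thm:neg}, computable categoricity is
equivalent to tameness. Given (T1), condition (T2) says that at most one of
$X_0,\dots,X_N$ is infinite, so a tame group has the stated form by
Lemma~\ref{lem:frame}. Conversely, in a group of that form, $P_n$ is the sum
of the socles of the summands with more than $p^n$ elements, and (T1) and
(T2) follow.
\end{proof}

\section{Open Problems}

We have not addressed the results of \cite{CCHM} on $\Delta^0_2$
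categoricity, where the isomorphisms may use the halting problem. For groups
of Ulm type $1$, Downey, Melnikov, and Ng \cite{DMN} partially reduced this
notion to its analogue for equivalence structures. We know of no complete
answer to the following question, which was taken up in \cite{CCHM}.

\begin{problem}
Which computable Abelian $p$-groups are $\Delta^0_2$ categorical?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC} F.\ Adams and D.\ Cenzer, ``Computability and categoricity of
weakly ultrahomogeneous structures,'' arXiv:1608.01254.

\bibitem{AKMS} C.\ Ash, J.\ Knight, M.\ Manasse, and T.\ Slaman, ``Generic
copies of countable structures,'' \emph{Annals of Pure and Applied Logic} 42
(1989), pp.\ 195--205.

\bibitem{AN} C.\ J.\ Ash and A.\ Nerode, ``Intrinsically recursive
relations,'' in: J.\ N.\ Crossley, editor, \emph{Aspects of Effective
Algebra} (1981), pp.\ 26--41.

\bibitem{CCHM} W.\ Calvert, D.\ Cenzer, V.\ S.\ Harizanov, and A.\ Morozov,
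``Effective categoricity of Abelian $p$-groups,'' \emph{Annals of Pure and
Applied Logic} 159 (2009), pp.\ 187--197; arXiv:0805.1889.

\bibitem{CAN} D.\ Cenzer, F.\ Adams, and K.\ M.\ Ng, ``Computability and
categoricity of weakly homogeneous Boolean algebras and $p$-groups,''\\
\texttt{personal.ntu.edu.sg/kmng/Files/Papers/BPG8.pdf}.

\bibitem{C} J.\ Chisholm, ``Effective model theory vs.\ recursive model
theory,'' \emph{Journal of Symbolic Logic} 55 (1990), pp.\ 1168--1191.

\bibitem{DMN} R.\ Downey, A.\ G.\ Melnikov, and K.\ M.\ Ng, ``Abelian
$p$-groups and the halting problem,'' \emph{Annals of Pure and Applied Logic}
167 (2016), pp.\ 1123--1138.

\bibitem{F} L.\ Fuchs, \emph{Infinite Abelian Groups}, vol.\ I (Academic
Press, New York, 1970).

\bibitem{G77} S.\ S.\ Goncharov, ``The quantity of non-autoequivalent
constructivizations,'' \emph{Algebra and Logic} 16 (1977), pp.\ 169--185.

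\bibitem{G80} S.\ S.\ Goncharov, ``Autostability of models and Abelian
groups,'' \emph{Algebra i Logika} 19 (1980), pp.\ 23--44.

\bibitem{MN} A.\ G.\ Melnikov and K.\ M.\ Ng, ``Computable torsion abelian
groups,'' \emph{Advances in Mathematics} 325 (2018), pp.\ 864--907.

\bibitem{Smi} R.\ L.\ Smith, ``Two theorems on autostability in $p$-groups,''
in: \emph{Logic Year 1979--80}, Lecture Notes in Mathematics 859 (Springer,
Berlin, 1981), pp.\ 302--311.

\bibitem{So} R.\ I.\ Soare, \emph{Recursively Enumerable Sets and Degrees}
(Springer, Berlin, 1987).

\end{thebibliography}

\end{document}
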